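\documentclass[preprint,showpacs,prb]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{{\cal A}}
\newcommand{\br}{{\bf r}}
\newcommand{\bn}{{\bf n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}

\title{Optimal focusing of electromagnetic waves by flat arrays of identical dielectric cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the largest field that a wide flat lens of weakly absorbing dielectric cylinders can produce at its focus. The limit is the overlap of the ray densities of the source and the focus on the aperture. No absorbing pattern of bounded thickness exceeds it as the lens grows. Identical cylinders of any given radius below the first Mie resonance approach it arbitrarily closely, with a thickness independent of the size of the lens. One array does so for the E- and H-polarized waves together, at any numerical aperture, and for any finite list of frequencies, sources and foci. Lossless cylinders approach the same value for almost every dielectric constant in that range. The tolerance to positional disorder does not shrink with the size of the lens. All orders of multiple scattering are included.
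\end{abstract}

\pacs{42.70.Qs, 41.20.Jb, 42.79.Bh}
\maketitle

Arrays of parallel dielectric cylinders are among the simplest photonic crystals. Besides blocking electromagnetic (EM) waves in band gaps, they refract long waves, and Halevi, Krokhin and Arriaga proposed to shape them into optical components \cite{Halevi}. Gupta and Ye \cite{GY} confirmed by multiple scattering simulations that a lenticular array focuses the wave of a line source. They used the dielectric constant $\eps=10$ and $ka=0.152$, where $k$ is the wavenumber and $a$ the radius. The focus was much stronger for the E- than for the H-polarization, and it survived in a disordered sample. How well such cylinders can focus at best was left open.

Much better lenses have since been found numerically, by optimizing the positions of cylinders \cite{Sanchis}, by joining deflecting gratings \cite{Byrnes}, and by free-form design \cite{Chung,LLH}. The two-dimensional lens of Ref.~\onlinecite{LLH}, for example, has 98\% transmission and a 92\% Strehl ratio at numerical aperture 0.9 over a wide field, for one polarization and one frequency. There are also polarization-insensitive lenses for two wavelengths \cite{Arbabi} and lenses of identical nanoposts \cite{Moreno}. Upper bounds have been obtained from power conservation, imposed globally or locally \cite{local,Schab,Gertler}, and from the required transmission matrix \cite{LiHsu,Miller}. The tightest bounds on the focal intensity are computed for one size and material at a time, and in some examples optimized designs meet them \cite{Gertler}. We know of no closed formula that has been proved to be both an upper bound and attainable with a prescribed scatterer.

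Here we establish such a formula for large flat lenses. Its value is what an ideal phase plate would give if it conserved power locally, a familiar design assumption \cite{Epstein}. What is new is the proof that lateral transport of power cannot improve on this value, and that fixed identical cylinders reach it for several waves at once. The lens is built from grating zones, as in Ref.~\onlinecite{Byrnes}. The locally periodic approximation \cite{Pestourie}, for which an adiabatic theorem is known in the case of impedance sheets \cite{Perez}, is replaced by an error estimate. The treatment is entirely analytical.

The system is as follows. Disjoint cylinders of radius $a$ and dielectric constant $\eps$ stand in air along the $z$-axis. Their cross section $\Omega$ lies in the box $0\le x\le D$, $y\in\Lambda Y$, where $Y$ is a bounded interval and $\Lambda$ is a large scale factor. Lengths are measured in a fixed unit. A line source is at $\br_s=\Lambda(-x_s,y_s)$ and the intended focus is at $\br_f=\Lambda(x_f,y_f)$, with $x_s,x_f>0$ and $R=|\br_f-\br_s|$. The total wave $u$ is $E_z$ or $H_z$, and the direct wave is $u_0=H_0^{(1)}(k|\br-\br_s|)$. The rays entering and leaving the lens at the height $y=\Lambda s$ have the angles
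\[
\theta_s(s)=\arctan\frac{s-y_s}{x_s},\qquad \theta_f(s)=\arctan\frac{y_f-s}{x_f}.
\]
We define
\BE
\cA=\frac1\pi\int_Y|\theta_s'(s)\,\theta_f'(s)|^{1/2}\,ds . \label{A}
\EE
A \emph{wave} $w$ is a choice of frequency, polarization, source and focus. We consider any finite list of waves in which two waves of the same frequency and polarization have different sources and different foci. The results are the following.

(I) \emph{Let cylinders with real dielectric constant $\eps_0>1$ be below their first resonance, in the sense of Eq.~(\ref{res}), for every wave of the list. Let $0<\delta<1$. For every sufficiently small $\eta>0$ there is a thickness $D$ such that, for all large $\Lambda$, a single array gives}
\BE
|u(\br_f)-\cA|<\delta\quad\mbox{for every wave of the list.} \label{goal}
\EE
\emph{This holds for $\eps=\eps_0+i\eta$, and for all real $\eps\in(\eps_0-\eta,\eps_0+\eta)$ outside a set of measure at most $\delta\eta$.}

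(II) \emph{For any fixed $D$ and any $\eps$ with $\Im\eps>0$,}
\[
\limsup_{\Lambda\to\infty}\ \sup_\Omega|u(\br_f)|\le\cA ,
\]
\emph{where the supremum is over all measurable patterns $\Omega$ in the box, not only arrays of cylinders.}

(III) \emph{There is a distance $\rho>0$, independent of $\Lambda$, such that (I) remains true when every cylinder is displaced arbitrarily by at most $\rho$. The exceptional set of real $\eps$ may depend on the displacements.}

We use the volume form of the multiple scattering equations. The electric field of a wave $u$ in air is ${\cal D}u=u\hat z$ for the E-polarization and ${\cal D}u=(ik)^{-1}\hat z\times\nabla u$ for the H-polarization. Let $G$ be convolution with $k^2g$ or $(k^2+\nabla\nabla)g$ respectively, where $g=\frac i4H_0^{(1)}(kr)$. With $\zeta=1/(\eps-1)$, the induced polarization $p$ obeys
\BE
(\zeta-G)p=f\ \mbox{ on }\Omega,\qquad u(\br_f)=H_0^{(1)}(kR)+\frac{ik^2}{4}\la h,p\ra , \label{vie}
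\EE
where $f={\cal D}u_0$ and $h={\cal D}H_0^{(2)}(k|\br-\br_f|)$. Norms and scalar products are those of $L^2$, antilinear in the first entry. For operators, $\Re G=(G+G^\dagger)/2$ and $\Im G=(G-G^\dagger)/2i$. The letters $c$ and $C$ denote positive constants.

Let $e_\theta={\cal D}e^{ik\hat\theta\cdot\br}$ be the plane wave in the direction $\hat\theta$. Since $\Im g=J_0(kr)/4$,
\BE
\Im G=BB^\dagger,\qquad B\phi=\frac{k}{\sqrt{8\pi}}\int_0^{2\pi}\phi(\theta)e_\theta\,d\theta . \label{B}
\EE
Thus $\zeta-G$ is invertible for absorbing material, $\Im\zeta<0$. For cylinders with real $\eps>1$ it is invertible because the usual transmission problem is well posed. The function $Q_v(\zeta)=\la v,(\zeta-G)^{-1}v\ra$ has imaginary part $|\Im\zeta|\,\|p\|^2+\|B^\dagger p\|^2$, where $p=(\zeta-G)^{-1}v$. Therefore
\BE
\|B^\dagger(\zeta-G)^{-1}v\|^2\le|Q_v|,\qquad \|(\zeta-G)^{-1}\|\le|\Im\zeta|^{-1}. \label{stab}
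\EE
The first inequality also holds with the adjoint inverse. Since $\Im Q_v\ge0$ in the lower half plane, $Q_v$ is there the Cauchy transform of a positive measure of mass $\|v\|^2$. The boundary values of such a transform exceed $t$ in modulus on a set of length at most $C\|v\|^2/t$, with an absolute constant \cite{Loomis}. The polarization identity then gives
\BE
{\rm meas}\{\zeta>0:\ |\la v',(\zeta-G)^{-1}v\ra|>t\}\le C\|v\|\,\|v'\|/t . \label{weak}
\EE
These estimates do not depend on the array, whatever resonances it may have.

Let $\phi_s$ and $\phi_f$ be the unit vectors $\pi^{-1/2}e^{-ik\hat\theta\cdot\br_{s,f}}$, restricted to $|\theta|<\pi/2$. The plane-wave expansion of the Hankel function gives, in the slab,
\BE
f=\frac{\sqrt8}{k}B\phi_s+O(\Lambda^{-1}),\qquad h=\frac{\sqrt8}{k}B\phi_f+O(\Lambda^{-1}). \label{beam}
\EE
The remainders are the evanescent parts, and their norms on $\Omega$ tend to zero. By Eqs.~(\ref{vie}), (\ref{stab}) and (\ref{weak}),
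\BE
u(\br_f)=\la\phi_f,S\phi_s\ra+o(1),\qquad S=1+2iB^\dagger(\zeta-G)^{-1}B . \label{S}
\EE
For real $\eps$ the error tends to zero in measure. The scattering operator $S$ is a contraction by Eq.~(\ref{B}). Asymptotically, then, $|u(\br_f)|^2$ is the fraction of the forward power of the source that enters the ideal converging wave.

We also need $G$ after a Fourier transform in $y$. Put $\beta=\sqrt{k^2-\xi^2}$ with $\Re\beta,\Im\beta\ge0$. For the two polarizations, $G(\xi)$ acts on functions of $x\in[0,D]$ by convolution with
\[
\frac{ik^2}{2\beta}e^{i\beta|x|},\qquad
\frac{i}{2\beta}e^{i\beta|x|}\begin{pmatrix}\xi^2&-\xi\beta\,{\rm sgn}\,x\\-\xi\beta\,{\rm sgn}\,x&\beta^2\end{pmatrix}-\delta(x)\,\hat x\hat x .
\]
Away from the grazing values $\xi=\pm k$, the operator $G(\xi)$ is bounded and Lipschitz in $\xi$. For large $\xi$ this is read from the two-dimensional symbols $k^2/(|\bm\xi|^2-k^2)$ and $(k^2-\bm\xi\bm\xi)/(|\bm\xi|^2-k^2)$. The grazing singularity has rank one. With $\bn=\hat z$ or $\hat x$ respectively,
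\BE
Gp=\bn\,\Gamma P+G_bp,\qquad P(y)=\int_0^D\bn\cdot p\,dx,\qquad \Gamma(\xi)=1+\frac{ik^2}{2\beta}, \label{split}
\EE
where $G_b(\xi)$ is bounded and uniformly continuous on the whole line.

Let $G_0$ be $G$ on a single cylinder. The hypothesis of (I) is
\BE
\zeta_0\equiv\frac1{\eps_0-1}>\max{\rm spec}\,\Re G_0 . \label{res}
\EE
It holds for both polarizations if
\BE
ka\le\tfrac14,\qquad \tfrac12(\eps_0-1)(ka)^2\left[\ln(2/ka)+\tfrac12\right]<1 . \label{suff}
\EE
To see this, note that the kernel of $\Re G_0$ is $-k^2Y_0(kr)/4$ for the E-wave. For the H-wave, $\Re G_0$ is a nonpositive electrostatic operator plus the kernel
\[
-\frac{k^2}8\left[Y_0+\left(Y_2+\frac4{\pi k^2r^2}\right)(2\hat r\hat r-1)\right].
\]
For $kr\le1/2$ the Bessel series give $|Y_0|\le\frac2\pi\ln(2/kr)$ and $|Y_2+4/(\pi k^2r^2)|<0.4$. Both kernels are therefore bounded by $\frac{k^2}{2\pi}\ln(2/kr)$. The integral of this bound over the disc is largest when taken about the center, and the Schur test gives Eq.~(\ref{suff}). For the cylinders of Ref.~\onlinecite{GY} the second expression in Eq.~(\ref{suff}) equals $0.32$, so they are covered.

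The scattering amplitude of one cylinder, $\tau(\theta)=\la e_\theta,(\zeta_0-G_0)^{-1}e_0\ra$, is even and analytic. Under Eq.~(\ref{res}) the cylinder has
\BE
S=\frac{1+iX}{1-iX},\qquad X=B^\dagger(\zeta_0-\Re G_0)^{-1}B\ge0 . \label{X}
\EE
As $X\ne0$, the optical theorem gives $\Im\tau(0)>0$. Thus $\tau_E\not\equiv-\tau_H$ at equal frequencies. The $l$th phase shift is fixed by the logarithmic derivative just outside the surface, which is $k\eps_0^{\pm1/2}(J_l'/J_l)(\sqrt{\eps_0}\,ka)$ for the two polarizations. These values differ for large $l$, so $\tau_E\not\equiv\tau_H$. By analyticity,
\BE
\tau_E^2\not\equiv\tau_H^2 . \label{EH}
\EE

We turn to regular arrangements, with $\eps=\eps_0$. A \emph{row} has cylinders at $y=jL$, $j\in\mathbb Z$, on a line of constant $x$. A plane wave with $y$-wavenumber $\alpha$ is diffracted into the orders $\xi_m=\alpha+mK$, where $K=2\pi/L$. We write $\beta_m=\beta(\xi_m)$. If $n$ orders propagate and none is grazing, there are $2n$ channels $\mu=(m,\pm)$, with directions $\theta_\mu$. Let $G^\alpha$ be the quasiperiodic lattice sum of $G$ on one cylinder. The scattering matrix of the row has the form (\ref{S}), with $G^\alpha$ for $G$ and with $ke_{\theta_\mu}/(2\sqrt{L\beta_\mu})$ as the columns of $B$.

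If the transmission block is invertible, a transfer matrix $M$ maps the amplitudes $(a_+,a_-)$ on the left to $(b_+,b_-)$ on the right. It conserves the flux form $J={\rm diag}(1,-1)$. Because of the symmetry $u(x,y)\to\bar u(x,-y)$, it commutes with $(a_+,a_-)\to(\bar a_-,\bar a_+)$. Such matrices form the group $Sp(2n,\mathbb R)$. A gap of width $d$ has the transfer matrix $F(d)=e^{dZ}$, with $Z={\rm diag}(i\beta_m,-i\beta_m)$. For a list of plane waves we regard $M$ and $F(d)$ as elements of ${\cal G}=\prod_wSp(2n_w,\mathbb R)$.

Call a finite list of plane waves \emph{admissible} if $0<|\alpha_w|<k_w$ and if waves of equal frequency and polarization have different $|\alpha_w|$. The construction rests on the following fact.

\emph{Lemma. Take an admissible list satisfying Eq.~(\ref{res}). For every $q>0$ outside a countable set, there are arbitrarily large integers $N$ such that, for $L=2\pi N/q$, every element of $\cal G$ equals a product}
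\BE
F(d_l)MF(d_{l-1})\cdots MF(d_0),\qquad d_i>0, \label{word}
\EE
\emph{whose derivative with respect to the gaps has rank $\dim{\cal G}$.}

Using gaps as controls follows the quantum control scheme of Ref.~\onlinecite{Harel}, which was applied to waveguides in Ref.~\onlinecite{Mandilara}. It was noted there that the scheme gives no guarantee once reflections make the matrices nonunitary. Antireflection by designed scatterers was demonstrated in Ref.~\onlinecite{Horodynski}. We use the recurrence and Lie algebra method of control theory \cite{control}, and verify its hypotheses for actual rows in five steps.

(1) We choose the period. As functions of $K$, the $\beta_m$ of one wave are square roots of square-free polynomials, no two of which are proportional since $\alpha\ne0$. They are therefore linearly independent, and a nontrivial integer relation among them holds for at most countably many $K$. After excluding countably many $q$, the following hold for all $N$. The real $\beta_m$ of each wave are rationally independent. An equality between $\beta$'s of two waves occurs only if it is an identity in $K$. Finally, all $(k_w\pm\alpha_w)/q$ are irrational.

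By equidistribution, there are a $c>0$ and infinitely many $N$ for which every $(k_w\pm\alpha_w)L$ is at distance at least $c$ from $2\pi\mathbb Z$. No order is then grazing. By the Hankel asymptotics, the terms of $G^\alpha-G_0$ are $(jL)^{-1/2}e^{i(k\pm\alpha)jL}$, $j\ge1$, times fixed bounded kernels, up to $O((jL)^{-3/2})$. Summation by parts gives $\|G^\alpha-G_0\|=O(L^{-1/2})$. Hence Eqs.~(\ref{res}) and (\ref{X}) hold for the row when $N$ is large. Moreover, uniformly in the channels,
\BE
(S-1)_{\mu\mu'}=\frac{ik^2}{2L\sqrt{\beta_\mu\beta_{\mu'}}}\left[\tau(\theta_\mu-\theta_{\mu'})+O(L^{-1/2})\right]. \label{entries}
\EE
The directions $\theta_\mu$ become dense as $N$ grows.

(2) We show that a row can be undone. By Eq.~(\ref{X}), $\Im S\ge0$, and $S=1$ on the null space of $\Im S$. The cell $M_d=F(d/2)MF(d/2)$ has the scattering matrix $S_d=e^{i\beta d/2}Se^{i\beta d/2}$, where $\beta={\rm diag}(\beta_\mu)$. On that null space, the derivative of $\Im\la v,S_dv\ra$ at $d=0$ is $\la v,\beta v\ra>0$. So $\Im S_d$ is positive definite for small $d>0$, for all the waves together.

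The same is then true of the transmission blocks of $S_d$. Thus the block $t$ of $S$ for left-moving waves is invertible, and $t^{-1}$ has nonzero diagonal entries. Consequently $M$ exists. Its diagonal blocks are $\bar t^{\,-1}$ and $t^{-1}$, so its diagonal entries are nonzero.

For $b=M_da$ and the incoming amplitudes $v=(a_+,b_-)$ we have
\[
\Im\la a,JM_da\ra=\Im(\la a_+,b_+\ra+\la b_-,a_-\ra)=\Im\la v,S_dv\ra .
\]
This form in $a$ is positive definite, and $M_d$ preserves it by flux conservation. So $M_d$ lies in a compact group, and $M_d^{-1}$ is a limit of its positive powers. The same holds for $F(d)$. The closure of the products (\ref{word}) is therefore a closed subgroup of $\cal G$. Its Lie algebra $\mathfrak s$ contains $Z$ and is invariant under conjugation by $M$.

(3) We show that $\mathfrak s$ projects onto each factor. Let $\mathfrak h$ be the complexified projection. By rational independence it contains the diagonal Cartan subalgebra, so it is the sum of that subalgebra and some root spaces. The roots occur in opposite pairs, because complex conjugation reverses the roots of a compact torus.

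The $2n$ channels carry distinct weights, whose differences are exactly the roots of $sp(2n,\mathbb C)$. Call two channels equivalent if they coincide or their difference is a root of $\mathfrak h$. Commutators show that this relation is transitive. The classes span the minimal $\mathfrak h$-invariant subspaces, so $M$ permutes these subspaces. Having nonzero diagonal entries, it fixes each of them. Then $M$, and with it $S$, has no entries between different classes.

Now $\tau$ is analytic and not identically zero. For any $\theta,\theta'$ there is thus a $\theta''$ with $|\tau(\theta''-\theta)\tau(\theta''-\theta')|\ge c$, uniformly by compactness. By Eq.~(\ref{entries}), any two channels are linked through a third when $N$ is large. There is only one class, and $\mathfrak h=sp(2n,\mathbb C)$.

(4) We show that the waves are independent. Suppose $\mathfrak s$ does not project onto the sum of two factors $w,w'$. The factors are simple, so this projection is the graph of an isomorphism. All automorphisms of $sp(2n,\mathbb C)$ are inner. Hence some matrix $\Delta$ satisfies
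\[
\Delta Z_w\Delta^{-1}=Z_{w'},\qquad \Delta M_w\Delta^{-1}=\pm M_{w'} .
\]
In particular $\beta_1$ of $w$ equals some $\beta_m$ of $w'$. By step (1) this is an identity in $K$, which forces $m=\pm1$, $\alpha_w=\pm\alpha_{w'}$ and $k_w=k_{w'}$. The polarizations must then differ.

The eigenvalues of $Z_w$ are distinct, so $\Delta$ is diagonal once corresponding channels are matched. The products $t_{mm'}t_{m'm}$ then agree for the two waves. For large $N$ this contradicts Eqs.~(\ref{EH}) and (\ref{entries}).

Thus $\mathfrak s$ projects onto every pair of factors, and a standard argument \cite{Ribet} shows that it is the whole algebra. For each $w'\ne w$, the elements that vanish in the factor $w'$ project onto the factor $w$. Their nested commutators vanish in all other factors and span the factor $w$. Since $\cal G$ is connected, the products (\ref{word}) are dense in it.

(5) We pass from density to equality. If $W$ is the product (\ref{word}) and $W_i=F(d_i)M\cdots F(d_0)$, then $W^{-1}\partial W/\partial d_i=W_i^{-1}ZW_i$. The conjugates of $Z$ span an ideal with nonzero projection on every factor, hence the whole algebra. By density a product can be extended so that its partial products come close to any finitely many prescribed elements. Some product thus has full rank, and varying its gaps fills an open set $\cal U$ of products with full rank. For any target $W_*$, the open set $W_*{\cal U}^{-1}$ contains a product $W'$. Then $W_*\in W'{\cal U}$, which proves the Lemma.

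We next design the part of the lens at the height $s$. It should turn each wave from $\alpha^{\rm in}=k\sin\theta_s(s)$ to $\alpha^{\rm out}=k\sin\theta_f(s)$. Except at finitely many $s$, the incoming and outgoing lists are admissible and $\alpha^{\rm in}\ne\alpha^{\rm out}$ for each wave. Choose a finite union $Y'\subset Y$ of closed intervals that avoids these points and changes each integral (\ref{A}) by less than $\delta/2$.

Fix $s\in Y'$ and choose intermediate wavenumbers $\gamma_w\in(-k_w,k_w)$. A first series of stacks of rows turns the waves, one at a time, from $\alpha^{\rm in}_w$ to $\gamma_w$. A second series turns them from $\gamma_w$ to $\alpha^{\rm out}_w$. For a stack that turns $w$, we apply the Lemma with $\alpha_w=\alpha_w^{\rm in}$ or $\alpha_w^{\rm out}$, with $q=|\gamma_w-\alpha_w|$, and with the other waves in their current directions. For almost every choice of the other $\gamma$'s this list is admissible, and only countably many $\gamma_w$ are excluded. By Fubini's theorem a common choice exists for all the stacks.

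The target for $w$ is ${\rm diag}(\Pi,\Pi)$, where $\Pi$ exchanges the orders $\alpha_w$ and $\gamma_w$. For the other waves it is the identity. No stack then reflects any wave. Shifting a stack along $y$ changes the phase of the turned wave alone, which is the detour phase \cite{Lohmann}. The output phases $\varphi_w$ can therefore be set independently.

By the implicit function theorem the design persists for nearby $s$, with the same $\gamma_w$, $N$ and numbers of rows. Finitely many compact neighborhoods cover $Y'$. So, uniformly on $Y'$, the number of rows is bounded, the periods are bounded and exceed $4a$, and all orders stay away from grazing. Let $p_i$ be the polarization induced in row $i$ by the propagating waves that the transfer matrices assign to it. Its restrictions to single cylinders lie in a fixed compact set of $L^2$ functions.

The transfer matrices ignore evanescent coupling. To control it, we add a common length $d_*$ to all the gaps and keep the $p_i$. We require that $d_*>4a$, that all evanescent fields decay below $\eta$ across a gap, and that all real $\beta_md_*$ lie within $\eta$ of $2\pi\mathbb Z$. Dirichlet's approximation theorem supplies such a $d_*$ below a bound independent of $s$. This fixes $D$, which we take large enough to leave margins of width $a$.

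With constants independent of $\eta$, each wave now satisfies
\BE
\Big|e_{\theta_s}+\sum_{i'}Gp_{i'}-\zeta_0p_i\Big|\le C\eta\quad\mbox{on row }i . \label{rowres}
\EE
The propagating field radiated to the right by all the rows is
\BE
(\cos\theta_s/\cos\theta_f)^{1/2}e^{i\varphi}e_{\theta_f}-e_{\theta_s}, \label{rad}
\EE
up to finitely many plane waves of total amplitude $O(\eta)$.

The lens is assembled from these stacks. Divide $\Lambda Y'$ into zones of width $b=\Lambda^{2/5}$ with centers $\Lambda s_j$, leaving any remainder empty. In zone $j$, keep those cylinders of the design for $s_j$ whose centers are at least $2a$ from the ends of the zone. The number of cylinders per unit height is bounded independently of $\eta$ and $\Lambda$.

In zone $j$ we have $f=c_je_{\theta_s}$ and $h=c_j'e_{\theta_f}$ with relative error $O(b^2/\Lambda)$, where
\BE
|c_j|^2=\frac{2|\theta_s'|}{\pi k\Lambda\cos\theta_s},\qquad |c_j'|^2=\frac{2|\theta_f'|}{\pi k\Lambda\cos\theta_f}. \label{cj}
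\EE
For each wave we choose the phase so that $\bar c_j'c_je^{i\varphi}>0$. Let $0\le\chi\le1$ be smooth, supported inside $(-\frac12,\frac12)$, and equal to one there except on a set of length $\eta^2$. With $\chi_j(y)=\chi((y-\Lambda s_j)/b)$, we take the trial polarization
\[
p_0=\sum_jc_j\chi_j\sum_ip_i^{(j)},\qquad \|p_0\|\le C .
\]
It is supported on the retained cylinders for large $\Lambda$. In what follows, $o(1)$ refers to $\Lambda\to\infty$ at fixed $\eta$.

We first estimate the effect of cutting a row. Write its polarization as $p_i=\sum_m\pi_m(x)e^{i\xi_my}$, with $\sum_m\|\pi_m\|^2\le C$. The transform of $G(\chi_jp_i)-\chi_jGp_i$ is
\[
\sum_m\hat\chi_j(\xi-\xi_m)\,[G(\xi)-G(\xi_m)]\,\pi_m .
\]
Near $\pm k$, the factors $\hat\chi_j$ are smaller than any power of $b$ and $G(\xi)$ is integrable. This part is smaller than any power of $\Lambda$ throughout the box. Elsewhere the Lipschitz bound applies, and each term is at most $\|\pi_m\|$ times a fixed rapidly decreasing function of $b(\xi-\xi_m)$. By the Cauchy--Schwarz inequality the norm is $O(b^{-1/2})$. There are $O(\Lambda/b)$ zones and $|c_j|=O(\Lambda^{-1/2})$. On the whole box, therefore,
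\BE
\Big\|Gp_0-\sum_jc_j\chi_j\sum_iGp_i^{(j)}\Big\|=O(\Lambda^{1/2}b^{-3/2})=O(\Lambda^{-1/10}). \label{cut}
\EE
Together with Eq.~(\ref{rowres}) and the choice of $\chi$, this bounds the residual on $\Omega$:
\BE
r=f-(\zeta_0-G)p_0,\qquad \|r\|\le C\eta+o(1). \label{r}
\EE

Next we compute the focal field of $p_0$. In $\la e_{\theta_f},\chi_jp_i\ra$, the order $m$ carries the factor $\hat\chi_j(\alpha^{\rm out}-\xi_m)$. Orders farther than $b^{-1/2}$ from $\alpha^{\rm out}$ contribute $o(b)$. For a nearer order, the remaining integral over $x$ equals $2\beta_m/(ik^2)$ times the amplitude radiated to the right, up to $o(1)$. Summing over the rows with Eq.~(\ref{rad}), we find
\[
\frac{ik^2}4\Big\la e_{\theta_f},\chi_j\sum_ip_i^{(j)}\Big\ra=\frac{kb}2\left[(\cos\theta_s\cos\theta_f)^{1/2}e^{i\varphi}+O(\eta)+o(1)\right].
\]
By Eq.~(\ref{cj}) the sum over zones is a Riemann sum, and
\BE
\frac{ik^2}4\la h,p_0\ra=\frac1\pi\int_{Y'}|\theta_s'\theta_f'|^{1/2}ds+O(\eta)+o(1). \label{trial}
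\EE

The exact solution satisfies $p-p_0=(\zeta-G)^{-1}[r+(\zeta_0-\zeta)p_0]$. For $|\eps-\eps_0|\le\eta$, Eqs.~(\ref{stab})--(\ref{beam}) give
\BE
|\la h,p-p_0\ra|\le C\left(|Q_r|^{1/2}+\eta|Q_{p_0}|^{1/2}\right)+o(1), \label{err}
\EE
where the last term tends to zero in measure for real $\eps$. For $\eps=\eps_0+i\eta$ we have $|\Im\zeta|\ge c\eta$, so the right side is at most $C\sqrt\eta+o(1)$. For real $\eps$, Eq.~(\ref{weak}) shows that the resulting error in $u(\br_f)$ exceeds $\delta/4$ only on a set of measure $C\eta^2/\delta^2+o(1)$. Here $C$ does not depend on $\eta$. Taking $\eta$ small and then $\Lambda$ large proves (I).

It follows that for almost every real $\eps$ satisfying Eq.~(\ref{res}), and every $\delta$, there are arbitrarily large lossless lenses of one fixed thickness that obey Eq.~(\ref{goal}). Indeed, let ${\cal E}_{D,\Lambda_0}$ be the set of $\eps$ for which no array of thickness $D$ with $\Lambda\ge\Lambda_0$ succeeds. It is relatively closed and increases with $\Lambda_0$. By (I), the set $\bigcap_D\bigcup_{\Lambda_0}{\cal E}_{D,\Lambda_0}$, with integer $D$ and $\Lambda_0$, fills at most half of every small interval centered at any $\eps_0$. It has measure zero by Lebesgue's density theorem.

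For comparison we now take an arbitrary pattern $\Omega$ in the box and prove (II). As in Ref.~\onlinecite{local}, we use a power balance with a position-dependent weight. The difficulty is that grazing waves might carry power along the lens through the air. Constants may now depend on $\eps$ and $D$, but not on $\Omega$ or $\Lambda$.

Since $|f|,|h|\le C\Lambda^{-1/2}$, Eq.~(\ref{stab}) gives $\|p\|\le C$. Put $V=\Gamma P$ in Eq.~(\ref{split}). On $\Omega$ we have $\bn V=\zeta p-f-G_bp$, so $\|V\|_{L^2(\Omega)}\le C$ and $|\la P,V\ra|\le C$. The values of $\Gamma$ lie in the first quadrant. Hence
\[
\int|\Gamma|\,|\hat P|^2d\xi\le C .
\]
Let $\sigma(\xi)$ be the distance from $\xi$ to $\{k,-k\}$, so that $|\Gamma|$ is comparable to $1+\sigma^{-1/2}$. The sum of $\min(\ell\sigma,1/\ell\sigma)^{1/2}$ over the lengths $\ell=2^{-j}\Lambda$ is bounded. Given a large integer $j_0$, one of the lengths with $j_0<j\le2j_0$ therefore has
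\[
\int\min(\ell\sigma,1/\ell\sigma)^{1/2}\,|\Gamma|\,|\hat P|^2d\xi\le C/j_0 .
\]
Let $P_<$ be the part of $P$ with $\sigma<1/\ell$. Write $V_<=\Gamma P_<=v_+e^{iky}+v_-e^{-iky}$, with slow envelopes $v_\pm$, and $V_>=V-V_<$. Set $\kappa=j_0^{-1/2}\ell^{1/4}$, which exceeds one for large $\Lambda$. Parseval's theorem and the last two inequalities give
\BE
\|V_>\|+\ell^{1/2}\|P_<\|+\ell\,\|v_\pm'\|\le C\kappa . \label{scales}
\EE

Divide the $y$-axis into blocks of length $\ell$, and fix a small $\nu>0$. Call a block \emph{filled} if the material in it has area at least $\nu\ell$. For constants $c_\pm$ and some phase $\varphi_0$,
\[
|c_+e^{iky}+c_-e^{-iky}|^2\ge(|c_+|^2+|c_-|^2)\,(1-|\cos(2ky+\varphi_0)|).
\]
The last factor is small only on a small fraction of a block. The integral of the left side over the material of a filled block is thus at least $c_\nu\ell(|c_+|^2+|c_-|^2)$.

On such a block and its two neighbors, $v_\pm$ differs from a constant by at most $(3\ell)^{1/2}$ times the local norm of $v_\pm'$. Also $\|V_<\|_{L^2(\Omega)}\le C\kappa$. Summing over the filled blocks, we obtain
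\BE
\|v_\pm\|_{L^2(I)}\le C_\nu\kappa , \label{filled}
\EE
where $I$ is the union of the filled blocks and their neighbors. This says that the material suppresses the grazing field.

Choose a smooth $0\le\vartheta\le1$, equal to one on the filled blocks and supported in $I$, with $|\vartheta'|\le C/\ell$. For fixed $j_0$ it can be taken from a finite family of functions of $s=y/\Lambda$. Define the weights
\[
\psi=\vartheta\,|\theta_f'/\theta_s'|^{1/4},\qquad \tilde\psi=\vartheta\,|\theta_s'/\theta_f'|^{1/4},
\]
and the correction
\[
U=\Gamma^{-1}(\psi V)-\psi P=[\Gamma^{-1},\psi]V_>+\Gamma^{-1}(\psi V_<)-\psi P_< .
\]
The function $1/\Gamma$ is smooth apart from square-root singularities at $\pm k$, and has an expansion $1+O(1/|\xi|)$ at infinity. Its convolution kernel is thus $\delta(y)$ plus an integrable function bounded by $C|y|^{-3/2}$. The commutator therefore has norm at most $C\int|y|^{-3/2}\min(1,|y|/\ell)\,dy\le C\ell^{-1/2}$.

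For the second term, the bound $|\Gamma|^{-2}\le C\sigma\le C\ell^{-1}(1+\ell^2\sigma^2)$ gives a norm of at most $C\ell^{-1/2}\sum_\pm(\|\psi v_\pm\|+\ell\|(\psi v_\pm)'\|)$. With Eqs.~(\ref{scales}) and (\ref{filled}) we conclude that
\BE
\|U\|\le C_\nu\kappa\ell^{-1/2}=o(1),\qquad \|\psi V\|\le C_\nu\kappa,\qquad |\la U,\psi V\ra|\le C_\nu/j_0 . \label{U}
\EE

Now put $\tilde p=\psi p+\bn U/D$ on the slab $0\le x\le D$. By construction $G\tilde p=\bn\psi V+G_b\tilde p$. The commutator $[G_b,\psi]$ tends to zero in norm, because $G_b(\xi)$ is uniformly continuous and $\psi$ is a fixed smooth function of $y/\Lambda$. Equation (\ref{B}) extends to $\tilde p$ by Parseval's theorem. Using $Gp=\zeta p-f$ on $\Omega$ and $\Im\zeta<0$, we get
\begin{align}
\|B^\dagger\tilde p\|^2&=\Im\la\psi p,\psi Gp\ra+\Im\la U,\psi V\ra+o(1)\nonumber\\
&\le\Im\la\psi f,\tilde p\ra+C_\nu/j_0+o(1). \label{balance}
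\end{align}

By stationary phase, $\psi f=(\sqrt8/k)B\phi+o(1)$ and $\tilde\psi h=(\sqrt8/k)B\tilde\phi+o(1)$ in the norm of the slab. Here $\phi$ is $\phi_s$ multiplied by the value of $\psi$ where the ray from the source crosses $x=0$. Likewise $\tilde\phi$ is formed from $\phi_f$, $\tilde\psi$ and the ray to the focus. Changing variables from the angle to $s$ gives
\[
\|\phi\|^2=\|\tilde\phi\|^2=\frac1\pi\int\vartheta^2|\theta_s'\theta_f'|^{1/2}ds\le\cA+C2^{-j_0}.
\]
The overlap $\la\tilde\phi,\phi\ra$ tends to zero, because of the oscillating factor $e^{ik\hat\theta\cdot(\br_f-\br_s)}$.

With $\Phi=(ik/\sqrt2)B^\dagger\tilde p$, Eq.~(\ref{balance}) becomes $\|\phi+\Phi\|^2\le\|\phi\|^2+C_\nu/j_0+o(1)$. The material outside the filled blocks has area at most $C\nu\Lambda$, and contributes $O(\sqrt\nu)$ to $\la h,p\ra$. Since $\psi\tilde\psi=\vartheta^2$,
\[
u(\br_f)=\frac{ik^2}4\la\tilde\psi h,\psi p\ra+O(\sqrt\nu)+o(1)=\la\tilde\phi,\phi+\Phi\ra+O(\sqrt\nu)+o(1).
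\]
We apply the Cauchy--Schwarz inequality and let $\Lambda\to\infty$, then $j_0\to\infty$, then $\nu\to0$. This proves (II).

Results (I) and (II) together fix the optimum for large, weakly absorbing lenses. In terms of the normalized field $T=u/u_0$ of Ref.~\onlinecite{GY}, it is
\BE
|T|^2_{\max}\simeq\frac{\pi}{2}\,kR\,\cA^2 ,
\EE
which grows linearly with the size of the system. It is the same for the two polarizations. The advantage of the E-wave found in Ref.~\onlinecite{GY} thus belongs to that particular lens and can be removed by rearranging the same kind of cylinders. One array can even send the two polarizations of one source to different foci.

For $y_s=y_f$ and an aperture $Y$ that widens to the whole line, Eq.~(\ref{A}) becomes Gauss's integral for the arithmetic-geometric mean:
\BE
\cA\to\frac1\pi\int_{-\infty}^\infty\frac{\sqrt{x_sx_f}\,ds}{\sqrt{(x_s^2+s^2)(x_f^2+s^2)}}=\frac{\sqrt{x_sx_f}}{{\rm AGM}(x_s,x_f)} .
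\EE
For $x_s=10x_f$ this gives $\cA^2\approx0.55$, although conservation of the total power would allow $1$. For $x_s=x_f$ it gives $1$. In that case the cylinders put an arbitrarily large fraction of the forward power into the ideal converging wave, and so approach the limit that Eq.~(\ref{S}) sets for lossless arrays as well.

Finally we consider positional disorder and prove (III). Move each cylinder of the lens in (I) by at most $\rho<a/2$, and call the new cross section $\Omega'$. The cylinders remain disjoint and inside the box. Carry the trial polarization along with each cylinder, and add on that cylinder a combination of $\bn e^{\pm iky}$ that restores the two moments $\int\bn\cdot p_0\,e^{\mp iky}$. The addition has relative size $O(\rho)$. Call the result $p_0+p_1$. Translations are uniformly continuous on compact sets of $L^2$ functions, so $\|p_1\|\to0$ as $\rho\to0$, uniformly in large $\Lambda$.

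The restored moments remove the grazing singularity. Let $P_l$ be the contribution of cylinder $l$ to $\int\bn\cdot p_1\,dx$. Its transform vanishes at $\pm k$. Hence $P_l=(\partial_y^2+k^2)O_l$, where
\[
O_l(y)=k^{-1}\int_{-\infty}^y\sin k(y-y')\,P_l(y')\,dy'
\]
is supported in the same short interval as $P_l$, and $\|O_l\|\le C\|P_l\|$. These intervals have bounded overlap. Since $|\Gamma\beta^2|\le C(1+|\beta|^2)$, Eq.~(\ref{split}) gives $\|Gp_1\|\le C\|p_1\|$ on the slab, with $C$ independent of $\Lambda$.

The new residual on $\Omega'$ is
\[
(f+Gp_0-\zeta_0p_0)+(G-\zeta_0)p_1 .
\]
The first bracket equals $r$ on $\Omega\cap\Omega'$, and equals $f+Gp_0$ on the thin crescents $\Omega'\setminus\Omega$. By Eq.~(\ref{cut}), $Gp_0$ may be replaced there by the fields of the infinite rows, multiplied by $c_j\chi_j$. Near a cylinder, the field of its own row lies in a fixed compact set of $L^2$ functions, and the fields of the other rows are bounded. The norm on the crescents is therefore small for small $\rho$, uniformly in large $\Lambda$. So Eqs.~(\ref{r}) and (\ref{trial}) hold for $p_0+p_1$ when $\rho$ is small enough, independently of $\Lambda$. Equation (\ref{err}) applies to any array, and (III) follows.

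To summarize, the overlap $\cA$ of Eq.~(\ref{A}) is the sharp limit on the focal field of large, weakly absorbing flat lenses in two dimensions. Identical dielectric cylinders, including those of Ref.~\onlinecite{GY}, approach it for both polarizations and finitely many frequencies at once. Neither the thickness nor the positional tolerance depends on the size of the lens. The results are asymptotic, and the construction gives no practical estimate of $D$ or $\rho$. For exactly lossless cylinders we have shown attainment for almost every dielectric constant rather than for each one, and we do not claim that $\cA$ bounds such lenses when it is less than one.

\end{document}
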